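\documentclass{article}
\usepackage{amsmath,amsfonts,amsthm,amssymb}
\usepackage{a4wide}
\newtheorem{lemma}{Lemma}
\newtheorem{claim}[lemma]{Claim}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{question}[lemma]{Question}
\newcommand{\F}{\mathbb F}
\newcommand{\Tr}{\operatorname{Tr}}

\title{Brouwer's matching conjecture does not extend to larger blocks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Brouwer conjectured in 1981, and Montgomery proved for large $n$, that every Steiner triple system on $n$ points has disjoint blocks covering all but at most four points. We show that for Steiner systems with larger blocks no constant suffices. For infinitely many fixed $k$ we construct systems $S(2,k,n)$ in which every set of disjoint blocks misses $\Omega(\ln n)$ points. We also show that for every $k\geq 4$ a $D$-regular linear $k$-uniform hypergraph can have chromatic index $D+\Omega(\ln^{k-3}D)$.
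\end{abstract}

\section*{Introduction}
Steiner systems have been studied since the work of Kirkman in the 1840s. A \emph{Steiner system} $S(2,k,n)$ is a family of $k$-element \emph{blocks} on $n$ points such that every pair of points lies in exactly one block. A \emph{matching}, or partial parallel class, is a set of pairwise disjoint blocks. A classical problem asks how many points a largest matching can leave uncovered. For $k=3$, Brouwer~\cite{Brouwer} conjectured that the answer is at most four. Keevash, Pokrovskiy, Sudakov and Yepremyan~\cite{KPSY} obtained the bound $O(\ln n/\ln\ln n)$, and Montgomery~\cite{Montgomery} then proved the conjecture for large $n$. This leaves the problem for longer blocks.

\begin{question}\label{Q}
Is there, for each $k$, a constant $C_k$ such that every $S(2,k,n)$ has a matching covering all but at most $C_k$ points?
\end{question}

For $k\geq4$ the problem has mostly been studied for $D$-regular $k$-uniform hypergraphs which are \emph{linear}, meaning that two edges share at most one vertex. Steiner systems are the case $D=(n-1)/(k-1)$. Alon, Kim and Spencer~\cite{AKS} showed that such a hypergraph on $n$ vertices has a matching missing $O(nD^{-1/(k-1)})$ vertices, and Kang, K\"uhn, Methuku and Osthus~\cite{KKMO} improved the exponent. The best lower bound we know of is $\Omega(n/D)$, see the survey~\cite{Survey}. For Steiner systems this is only a constant. There is a similar gap for the chromatic index. It is at most $D+o(D)$ by a theorem of Pippenger and Spencer~\cite{PippengerSpencer}, with better error terms in~\cite{MolloyReed,KKMO}. To our knowledge a bound of $D+O_k(1)$, as in Vizing's theorem for graphs, had not been ruled out.

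We answer Question~\ref{Q} in the negative.

\begin{theorem}\label{Main}
Let $k=4^s+1$ with $s\geq 11$. For infinitely many $n$ divisible by $k$, there is a Steiner system $S(2,k,n)$ in which every matching leaves at least $\frac{\ln n}{5\ln k}$ points uncovered.
\end{theorem}

So even the bound of~\cite{KPSY} fails for these $k$. If we ask only for a regular linear hypergraph, then a shorter argument works for every $k\geq 4$.

\begin{theorem}\label{Regular}
For every $k\geq4$ there are $c,C>0$ such that for infinitely many $D$ the following holds. There is a $D$-regular linear $k$-uniform hypergraph on at most $CD$ vertices in which every matching misses at least $c\ln^{k-3}D$ vertices. Its chromatic index is at least $D+c\ln^{k-3}D$.
\end{theorem}

Taking disjoint copies improves the lower bound $\Omega(n/D)$ by a factor of $\ln^{k-3}D$.

The plan for Theorem~\ref{Main} resembles that of the counterexample of Pokrovskiy and Sudakov~\cite{PS} to Stein's Equi-$n$-square Conjecture. They take logarithmically many special symbols and put them only in cells whose use forces a transversal to miss some other symbol. Each special symbol then causes a loss whether it is used or not, and the losses add up. We do the same with logarithmically many special points.

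The reason for the loss has to be different. In~\cite{PS}, and in the sharper construction of~\cite{CCHMP}, it is a counting argument which needs symbols to repeat within rows and columns, and linearity forbids this. We use instead the old observation that if every block has sum zero under some labelling of the points, then the sum over the uncovered points is prescribed (see e.g.\ \cite{HallPaige,BryantHorsley}). Our labellings are polynomials, familiar from the codes of finite geometries~\cite{AssmusKey}. We start with a projective space and alter the lines through the special points. Covering a group of special points will then add a dimension to the span of the uncovered points.

Both theorems are proved in the next section. In the last section we adapt the construction to orthogonal Latin squares.

\section*{Proof}
The construction rests on a permutation of the affine plane which preserves the line sums of polynomials of low degree, but not those of slightly higher degree. Let $r\geq6$ be even, let $q=2^r$, and let $\F$ be the field with $q$ elements. Write $\Tr(x)=\sum_{h=0}^{r-1}x^{2^h}\in\{0,1\}$.

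The \emph{binary degree} of a function $\F^m\to\F$ is its least degree as a polynomial in the $rm$ coordinates of $\F^m$ over $\F_2$. It is subadditive under products, and does not grow on restriction to a line. We use the following standard facts.
\begin{itemize}
\item[(F1)] If $f$ is affine over $\F$, then the binary degree of $f^e$ is at most the number of ones in the binary expansion of $e$, since squaring is additive. If $f,f'$ are affine functions of a single variable $\tau\in\F$, then $(ff')^{2^h}$ has binary degree at most $1$, since $ff'$ is a combination of $1,\tau,\tau^2$.
\item[(F2)] A function on $\F$ of binary degree less than $r$ has sum zero. For $e>0$, the sum $\sum_{\tau\in\F}\tau^e$ is $1$ if $q-1$ divides $e$, and $0$ otherwise.
\item[(F3)] If $H:\F^2\to\F$ has binary degree at most $b$, then $\partial H(x,y)=H(x,y+1)+H(x,y)$ has binary degree at most $b-1$.
\end{itemize}
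Define
$$\theta(x,y)=\Tr(x^3+y^5),\qquad \pi(x,y)=(x,\,y+\theta(x,y)).$$
The function $\theta$ has binary degree at most $2$, and $\partial\theta=\Tr(y^4+y+1)=0$ because $r$ is even. So $\pi$ is an involution of $\F^2$ which preserves every vertical line. For every $H:\F^2\to\F$ and $\Lambda\subseteq\F^2$ we have
\begin{equation}\label{Twist}
\sum_{v\in\pi(\Lambda)}H(v)=\sum_{v\in\Lambda}H(v)+\sum_{v\in\Lambda}\theta(v)\,\partial H(v).
\end{equation}
The first lemma says that the last term can record any power of the slope of a line, up to the $(q-2)$th. Positions of binary digits are taken modulo $r$, and $0^0=1$.

\begin{lemma}\label{Slope}
Let $0\leq E\leq q-2$. Put $f_h=y$ if the binary digit of $E$ in position $h$ is $1$, and $f_h=x$ otherwise. Let $\mu$ be a position with $f_\mu=x$. Any five consecutive positions other than $\mu$ include two, $\nu$ and $\nu'$, with the following property. For every $c\in\F$, the function
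$$H=(y+c)^{2^\mu}\prod_{h\neq\nu,\nu'}f_h^{2^h}$$
satisfies $\sum_{v\in\Lambda}\theta(v)\,\partial H(v)=\rho^E$ on every line $\Lambda=\{y=\rho x+\sigma\}$.
\end{lemma}
\begin{proof}
We choose the positions so that either $\nu'=\nu+1$ and $f_\nu=f_{\nu'}=x$, or $\nu'=\nu+2$ and $f_\nu=f_{\nu'}=y$. To see that this is possible, suppose that no two adjacent positions among the five carry $x$. If one of the middle three carries $x$, take its two neighbours. Otherwise take the second and fourth positions.

The function $H$ is a product of $r-1$ factors of binary degree $1$, and replacing $y$ by $y+1$ adds $1$ to each factor which involves $y$. So $\partial H$ is the sum of the products obtained by omitting a nonempty set of these factors. If at least two are omitted, the product has binary degree at most $r-3$. If exactly one is omitted and it is not $(y+c)^{2^\mu}$, then the product contains $((y+c)x)^{2^\mu}$. By (F1) its restriction to $\Lambda$ again has binary degree at most $r-3$. By (F2), none of these terms contributes to $\sum_\Lambda\theta\,\partial H$.

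What remains is $H_0=\prod_{h\neq\nu,\nu'}f_h^{2^h}$. Let $E_0$ be $E$ with its digits in positions $\nu,\nu'$ set to zero. On $\Lambda$ we have
$$H_0=\rho^{E_0}x^{q-1-2^\nu-2^{\nu'}}+\cdots,\qquad
\theta=\sum_h\left(x^{2^h+2^{h+1}}+(\rho x)^{2^h+2^{h+2}}\right)+\cdots,$$
where the omitted terms have binary degree at most $r-3$ and $1$ respectively, and so do not contribute. The $2r$ pairs $\{h,h+1\}$ and $\{h,h+2\}$ are distinct, and by (F2) only the pair $\{\nu,\nu'\}$ contributes. Its coefficient is $1$ in our first case and $\rho^{2^\nu+2^{\nu'}}$ in the second. In both cases the sum is $\rho^E$.
\end{proof}

Now consider a projective space over $\F$. For a function $P$ from its points to $\F$ and a set of points $B$, write $P(B)=\sum_{p\in B}P(p)$. Call $P$ a \emph{check} if $P(\Lambda)=0$ for every line $\Lambda$. A check sums to zero on every subspace which contains a line. Indeed, an odd number of lines of the subspace pass through any one of its points, and we can add up their sums.

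A homogeneous polynomial whose degree is divisible by $q-1$ is a well-defined function on points. If the degree is exactly $q-1$ then it is a check, because by (F2) a form of this degree in two variables satisfies $\sum_\tau P(\tau,1)=P(1,0)$.

The special points will lie on skew lines, and the next lemma deals with the space spanned by two such lines. Let $W,W'$ be $2$-dimensional vector spaces over $\F$, and let $d=q/64$. A \emph{mixed form} on $W\oplus W'$ is a polynomial
\begin{equation}\label{Mixed}
P(w,w')=g(w)\,\alpha(w)^{14d}\,g'(w')\,\beta(w')^{48d+1},
\end{equation}
where $g,g'$ are homogeneous of degree $d-1$ and $\alpha,\beta$ are linear. It has degree $q-1$. Two exponents with sum $d-1=2^{r-6}-1$ have complementary binary digits, so $g$ and $g'$ have binary degree at most $r-6$. Hence each of $g\alpha^{14d}$ and $g'\beta^{48d+1}$ has binary degree at most $r-3$.

\begin{lemma}\label{Solid}
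Let $r\geq22$. Let $X$ be the projective space of $W\oplus W'$, and let $L,L'$ be the lines given by $W,W'$. Let $\mathcal L$ be the set of lines of $X$, other than $L$ and $L'$, which meet $L\cup L'$. Let $\mathcal A$ be either $\mathcal L$ or $\mathcal L\cup\{L\}$. There is a family $\mathcal N$ of $(q+1)$-subsets of $X$ with the following properties.
\begin{itemize}
\item[(i)] Every pair of points lies in equally many members of $\mathcal N$ and of $\mathcal A$.
\item[(ii)] For every nonempty set $M$ of pairwise disjoint members of $\mathcal N$, there is a mixed form $P$ with $\sum_{B\in M}P(B)\neq0$.
\end{itemize}
\end{lemma}
\begin{proof}
For $p\in L$ and $p'\in L'$, the \emph{cell} $(p,p')$ consists of the other $q-1$ points of the line $pp'$. The cells partition $X\setminus(L\cup L')$. Call the planes $\langle L,p'\rangle$ \emph{rows} and the planes $\langle p,L'\rangle$ \emph{columns}, so that each cell lies in one row and one column. Assign to each row all of its lines except $L$. Assign to the column $\langle p,L'\rangle$ all of its lines which avoid $p$, except $L'$. This partitions $\mathcal L$. In each of these planes we will choose a permutation of the points and apply it to the lines assigned to that plane.

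In a row $\langle L,p'\rangle$, identify the complement of $L$ with $\F^2$ so that $p'$ is the origin. First apply the bijection
$$(x,y)\mapsto\bigl(x+(y+x^3)^3,\ y+x^3\bigr),$$
keeping the points of $L$ fixed. Along any affine line, every nontrivial linear combination of these two coordinates is a nonconstant polynomial of degree at most $9$. So the image of an assigned line has at most $9$ points in each cell, and therefore meets at least $(q-1)/9$ cells. A line assigned to a column already meets $q$ cells, in one point each.

Next, for each row or column and each cell in it, apply a uniformly random permutation of that cell to the sets belonging to that plane. Make all of these choices independently, and let $\mathcal N_0$ be the resulting family. The lines assigned to a row cover the pairs in it which are not inside $L$. Those assigned to $\langle p,L'\rangle$ cover the pairs in it which are neither inside $L'$ nor on a line through $p$. Our permutations preserve these sets of pairs, so $\mathcal N_0$ covers the same pairs as $\mathcal L$, once each. We show that with positive probability the following holds.
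\begin{itemize}
\item[$(*)$] If $b\geq1$, the sets $B_1,\dots,B_b\in\mathcal N_0$ belong to distinct planes, and $Z\subseteq X$ has $|Z|\leq2$, then some mixed form has $P(B_1)+\dots+P(B_b)\neq P(Z)$.
\end{itemize}
Fix $Z$ and the $b$ lines from which the sets arise. There are at most $q^{7+4b}$ choices. The cells met by these sets do not depend on the random permutations, and there are at least $b(q-1)/18$ of them. By averaging, there are sets $S\subseteq L$ and $S'\subseteq L'$ of size $d$ such that the number of these cells in $S\times S'$ is at least
$$\left(\frac d{q+1}\right)^2\frac{b(q-1)}{18}\geq\frac{b(q-1)}{18\cdot65^2}\geq30b.$$
In each such cell choose one point of one of the $b$ sets, before the random permutations are applied. Reveal the images of all other points of the $b$ sets. The images of the chosen points are then independent, and each is uniform on at least $q-9$ positions.

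Take one of these cells $(p,p')$, and write its points as $[\tau v+v']$ with $\tau\neq0$, where $p=[v]$ and $p'=[v']$. Let $g$ and $g'$ vanish exactly on $S\setminus\{p\}$ and $S'\setminus\{p'\}$, and let $\alpha(v),\beta(v')\neq0$. The form~(\ref{Mixed}) vanishes on all other cells of $S\times S'$, and on this cell it is a nonzero multiple of $\tau^{15d-1}$. Since $15(q-1)-64(15d-1)=49$, it takes each value there at most $49$ times. So if $(*)$ fails for our choice, then each chosen point is confined to at most $49$ positions, which are determined by what was revealed. This has probability at most $(49/(q-9))^{30b}\leq q^{-15b}$. As $\sum_{b\geq1}q^{7-11b}<1$, we can fix permutations for which $(*)$ holds.

Two sets belonging to the same plane intersect, since they are images of two of its lines under one permutation. So if $\mathcal A=\mathcal L$, we take $\mathcal N=\mathcal N_0$ and use $(*)$ with $Z=\emptyset$.

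If $\mathcal A=\mathcal L\cup\{L\}$, fix a row, a point $p\in L$, and a point $p^*$ in a cell of this row. The sets belonging to the row, together with $L$, form a projective plane on its points. Form $\mathcal N$ from $\mathcal N_0\cup\{L\}$ by exchanging $p$ and $p^*$ in all of these sets. Then (i) holds. A disjoint family $M$ contains at most one of the resulting sets, and its symmetric difference $Z$ with its preimage is $\emptyset$ or $\{p,p^*\}$. Mixed forms vanish on $L$, so (ii) follows from $(*)$ unless $M$ consists only of the image of $L$. In that case take any mixed form with $P(p^*)\neq0$.
\end{proof}

We can now build the Steiner systems.

\begin{proof}[Proof of Theorem~\ref{Main}]
Let $r=2s\geq22$, so that $k=q+1$, and let $t\geq10$. Let $V=W_1\oplus\dots\oplus W_t$, where $W_i$ is a copy of $\F^2$ with coordinates $x_i,y_i$. The lines of the projective space of $V$ form an $S(2,k,n)$ with $n=(q^{2t}-1)/(q-1)$, which is divisible by $k$. Let $L_i$ be the line given by $W_i$, and let $X_{ij}$ be the subspace given by $W_i\oplus W_j$. The \emph{special points} of $L_i$ are its $q$ points with $x_i\neq0$.

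A plane $\Pi\supseteq L_i$ is spanned by $W_i$ and a unique vector $a$ which has $x_i(a)=y_i(a)=0$ and whose first nonzero coordinate is $1$. We call $a$ the \emph{position} of $\Pi$, and identify $\Pi\setminus L_i$ with $a+W_i$ and hence with $\F^2$. The special points of $L_i$ correspond to the slopes of nonvertical lines. Call $\Pi$ \emph{ordinary} if it meets no $L_j$ with $j\neq i$. Otherwise $\Pi$ lies in exactly one $X_{ij}$. Change the system as follows.
\begin{itemize}
\item In each ordinary plane $\Pi\supseteq L_i$, replace every nonvertical line by its image under $\pi$, keeping its point on $L_i$. Call these blocks \emph{$i$-twisted}.
\item For each $i<j$, apply Lemma~\ref{Solid} with $W=W_i$ and $W'=W_j$, and replace $\mathcal A$ by $\mathcal N$. Use $\mathcal A=\mathcal L\cup\{L_i\}$ if $j=i+1$, and $\mathcal A=\mathcal L$ otherwise. Call the members of $\mathcal N$ the \emph{new blocks} of $X_{ij}$.
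\end{itemize}
No line is replaced twice, and each replacement covers the same pairs as before. So we obtain an $S(2,k,n)$. For $i<t$, every block through a special point of $L_i$ is either $i$-twisted or a new block of a space $X_{ij}$ or $X_{ji}$.

If $P$ is a check and $B$ is the twisted block obtained from the affine line $\Lambda\subseteq a+W_i$, then (\ref{Twist}) gives
\begin{equation}\label{BlockSum}
P(B)=\sum_{v\in\Lambda}\theta(v)\,\partial P(v).
\end{equation}
By (F2) and (F3) it follows that
\begin{equation}\label{Invisible}
P(B)=0\quad\text{if $P$ has binary degree at most $r-2$ on $a+W_i$.}
\end{equation}

Let $M$ be a matching, let $U$ be its set of uncovered points, and let $Y\subseteq V$ be the span of $U$. Since a check sums to zero on the whole space,
\begin{equation}\label{Total}
\sum_{B\in M}P(B)=0\quad\text{for every check $P$ which vanishes on $U$.}
\end{equation}
Let $\Gamma$ be the graph on $\{1,\dots,t\}$ in which $i<j$ are adjacent if $M$ contains a new block of $X_{ij}$. The next two claims show that covering special points is costly whichever blocks are used.

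\begin{claim}\label{ClaimNew}
If $ij$ is an edge of $\Gamma$, then $W_i\cap(Y+W_j)\neq0$ and $W_j\cap(Y+W_i)\neq0$.
\end{claim}
\begin{proof}
Let $i<j$. By Lemma~\ref{Solid} there is a mixed form $P$ whose sum over the new blocks of $X_{ij}$ in $M$ is nonzero. Regard it as a polynomial on $V$ in the variables $x_i,y_i,x_j,y_j$. If $W_i\cap(Y+W_j)=0$, choose a linear form $\lambda$ on $V$ which vanishes on $Y+W_j$ and equals $\alpha$ on $W_i$, and replace $\alpha^{14d}$ by $\alpha^{12d}\lambda^{2d}$ in~(\ref{Mixed}). If instead $W_j\cap(Y+W_i)=0$, let $\lambda$ vanish on $Y+W_i$ and equal $\beta$ on $W_j$, and replace $\beta^{48d+1}$ by $\beta^{48d}\lambda$.

In both cases we get a form $P^*$ of degree $q-1$, and so a check, which vanishes on $U$ and agrees with $P$ on $X_{ij}$. It is divisible by $\alpha\beta$, so it vanishes on every other $X_{i'j'}$. On a coset of $W_h$, the factors in $x_i,y_i$ are constant unless $h=i$, and those in $x_j,y_j$ are constant unless $h=j$. So $P^*$ has binary degree at most $(r-3)+1$ on this coset, and by (\ref{Invisible}) it sums to zero on every twisted block. Thus only the new blocks of $X_{ij}$ contribute to $\sum_{B\in M}P^*(B)$, which contradicts~(\ref{Total}).
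\end{proof}

\begin{claim}\label{ClaimTwisted}
If $i<t$ is an isolated vertex of $\Gamma$, then $W_i\cap Y\neq0$.
\end{claim}
\begin{proof}
Suppose that $W_i\cap Y=0$. Then all special points of $L_i$ are covered, and they must be covered by $i$-twisted blocks. So $M$ has exactly one $i$-twisted block $B_\rho$ of each slope $\rho\in\F$. Let $a_\rho$ be the position of its plane. Two twisted blocks in one plane intersect, so the $a_\rho$ are distinct.

Let $z$ be the first coordinate of $V$ which is nonzero on some $a_\rho$. Then $z$ vanishes on $W_i$, and $z(a_\rho)\in\{0,1\}$ for all $\rho$. Let $\lambda$ be a linear form which vanishes on $Y$ and equals $y_i$ on $W_i$. We will show that every linear form $\psi$ which vanishes on $W_i$ satisfies
\begin{equation}\label{Moments}
\sum_{\rho\in\F}z(a_\rho)\,\psi(a_\rho)\,\rho^E=0\qquad\text{for }0\leq E\leq q-2.
\end{equation}

Fix $E$, and take $f_h$ and $\mu$ as in Lemma~\ref{Slope}, with $x=x_i$ and $y=y_i$. There is an integer $u\geq0$ such that the positions $0$ and $\mu$ are $u+m_1$ and $u+m_2$ modulo $r$, where $0\leq m_1,m_2\leq r/2$. Apply the lemma to the positions $u+r/2+1,\dots,u+r/2+5$, and write $\nu=u+m_3$ and $\nu'=u+m_4$ for the two which it provides. Put
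$$e=2^u\left(2^{m_3}+2^{m_4}-2^{m_1}-2^{m_2}\right),\qquad
P=z^e\,\psi\,\lambda^{2^\mu}\prod_{h\neq\nu,\nu'}f_h^{2^h}.$$
The number in brackets is positive and less than $2^{r/2+6}$, so $e$ has at most $r/2+6\leq r-4$ ones in its binary expansion. By the choice of $e$, the degree of $P$ is divisible by $q-1$.

First we verify that $P$ is a check. It vanishes where $z=0$. On a line not contained in this hyperplane, the other $q$ points form an affine line in $\{z=1\}$. There $P$ is the product of $\psi$, of $(\lambda x_i)^{2^\mu}$, and of $r-3$ further factors $f_h^{2^h}$. By (F1) its binary degree on this affine line is at most $r-1$, so its sum is zero.

Now $P$ vanishes on $U$ because of the factor $\lambda$. It vanishes on all new blocks in $M$ because of the factor $x_i$, since $i$ is isolated. On a coset of $W_j$ with $j\neq i$, the $f_h$ are constant and $P$ has binary degree at most $(r-4)+2$. So by (\ref{Invisible}) it sums to zero on $j$-twisted blocks. Finally, on $a_\rho+W_i$ we have $P=z(a_\rho)\psi(a_\rho)H$, where $H$ is the function in Lemma~\ref{Slope} with $c=\lambda(a_\rho)$. That lemma and (\ref{BlockSum}) give $P(B_\rho)=z(a_\rho)\psi(a_\rho)\rho^E$. So (\ref{Moments}) follows from~(\ref{Total}).

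The $q-1$ functions $\rho\mapsto\rho^E$ are linearly independent and each has sum zero. Hence (\ref{Moments}) says that $z(a_\rho)\psi(a_\rho)$ does not depend on $\rho$. Taking $\psi=z$ shows that $z(a_\rho)=1$ for all $\rho$. Letting $\psi$ run over the coordinates other than $x_i,y_i$ then shows that all the $a_\rho$ are equal, a contradiction.
\end{proof}

It remains to add up the losses. Properly $2$-colour a spanning tree of each component of $\Gamma$ and take a largest colour class from each. Discard the vertex $t$ if it is isolated. This gives a set $I$ with $|I|\geq t/2-1$ in which every non-isolated vertex has a neighbour outside $I$. Project $V$ onto $\bigoplus_{i\in I}W_i$. By the two claims, the image of $Y$ contains a nonzero vector of $W_i$ for every $i\in I$. These vectors are independent. Using $t\geq10$ and $n\leq k^{2t}$, we get
$$|U|\geq\dim Y\geq\frac t2-1\geq\frac{2t}5\geq\frac{\ln n}{5\ln k}.\qedhere$$
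\end{proof}

When not every pair has to be covered, we can keep all edge sums equal to zero and choose the total sum instead.

\begin{proof}[Proof of Theorem~\ref{Regular}]
Fix distinct primes $p,p'\geq k$. Let $m$ be large, $D=p^m$, and $G=\F_p^m\times\F_{p'}$. Given $A\subseteq G$ with $|A|=D$, take disjoint copies $G_1,\dots,G_{k-1}$ of $G$. For each $b\in A$, the $p'D$ tuples
$$(a+b,\ a+2b,\ \dots,\ a+(k-1)b)\in G_1\times\dots\times G_{k-1},\qquad a\in G,$$
are pairwise disjoint. Split them into $p'$ classes of size $D$. For each class create one further vertex, said to be of \emph{type} $b$, and add it to all tuples of the class. The result is a $D$-regular $k$-uniform hypergraph on $N=kp'D$ vertices. It is linear because multiplication by each of $1,\dots,k-2$ is a bijection of $G$.

Let $K=\binom{m+k-3}{k-2}$. For $v\in G$, let $\Phi(v)\in\F_p^K$ list the values of all monomials of degree $k-2$ at the $\F_p^m$-component of $v$. Taking $k-2$ finite differences gives
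$$\sum_{j=1}^{k-1}c_j\Phi(a+jb)=(k-2)!\,\Phi(b),\qquad\text{where }c_j=(-1)^{k-1-j}\binom{k-2}{j-1}.$$
Label $v\in G_j$ by $c_j\Phi(v)$, and label each vertex of type $b$ by $-(k-2)!\,\Phi(b)$. Every edge has sum zero. So the labels of the vertices missed by any matching add up to the sum of all labels, which is
$$\sigma(A)=\sigma_0-p'(k-2)!\sum_{b\in A}\Phi(b)$$
for some $\sigma_0$ not depending on $A$.

Since $k-2<p$, the monomials are linearly independent as functions. So there are $v_1,\dots,v_K\in\F_p^m$ for which the vectors $\Phi(v_i,0)$ are independent. Start with $A=\F_p^m\times\{0\}$, and for any set of indices $i\leq K/2$ replace $(v_{2i-1},0)$ by $(v_{2i},1)$. As $p'(k-2)!\neq0$ in $\F_p$, this produces $2^{\lfloor K/2\rfloor}$ different values of $\sigma(A)$. On the other hand, every label is a scalar multiple of some $\Phi(v)$, so at most $p^{(m+1)\ell}$ vectors are sums of at most $\ell$ labels. Hence for some $A$, every matching misses at least
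$$\ell=\frac{\lfloor K/2\rfloor}{(m+1)\log_2p}=\Omega_k(\ln^{k-3}D)$$
vertices. There are $ND/k$ edges and a matching has at most $(N-\ell)/k$ of them. So the chromatic index is at least $DN/(N-\ell)\geq D+\ell/(kp')$.
\end{proof}

\section*{Concluding remarks}
\begin{itemize}
\item Montgomery~\cite{Montgomery} also proved that every Latin square of large order $n$ has a partial transversal of size $n-1$. A \emph{common partial transversal} of several mutually orthogonal Latin squares is a set of cells which is a partial transversal in each of them. Our construction shows that here too a constant error is not enough, even for a fixed number of squares.

\begin{theorem}
For infinitely many $n$ there are $63$ mutually orthogonal Latin squares of order $n$ with no common partial transversal larger than $n-\frac1{550}\ln n$.
\end{theorem}
\begin{proof}
Let $r=6$, $q=64$ and $t\geq2$. Take $V=W_1\oplus\dots\oplus W_t\oplus\F$, with last coordinate $z$. Let $S$ be the projective subspace $z=x_1+\dots+x_t=0$. The $65$ hyperplanes through $S$ divide the other points into $65$ groups of size $n=q^{2t-1}$. A line missing $S$ has one point in each group, and two points of different groups lie on exactly one such line.

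In every plane $\Pi\supseteq L_i$ not contained in $\{z=0\}$, scale the position so that $z(a)=1$, and twist the nonvertical lines as before. These are exactly the lines of $\Pi$ which miss $S$. No line is twisted twice, and the same pairs are covered afterwards. Use two groups as rows and columns and the others as symbols. This gives $63$ mutually orthogonal Latin squares whose common partial transversals are the matchings.

Let $M$ be a matching, let $U$ be its set of uncovered points outside $S$, and let $Y$ be the span of $U$. Checks sum to zero on $S$, so (\ref{Total}) still holds. The proof of Claim~\ref{ClaimTwisted}, with this $z$, gives $W_i\cap Y\neq0$ for every $i$. Indeed, large $r$ was needed there only to control the binary degree of $z^e$, and now $z=1$ on every coset containing a twisted line. So we may use the five positions other than $\mu$, and any $e>0$ which makes the degree of $P$ divisible by $q-1$. Therefore $65(n-|M|)=|U|\geq t\geq\ln n/(12\ln2)$, which gives the stated bound.
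\end{proof}

\item We have not tried to minimise the block size in Theorem~\ref{Main}, and Question~\ref{Q} remains open for small $k$, starting with $k=4$. Similarly, Theorem~\ref{Regular} says nothing about $k=3$. Does every linear $3$-uniform hypergraph of maximum degree $D$ have chromatic index at most $D+O(1)$?

\item Our lower bounds are powers of a logarithm, while the upper bounds of~\cite{AKS,KKMO} for Steiner systems are powers of $n$. For fixed $k$, does every $S(2,k,n)$ have a matching which misses only $(\ln n)^{O_k(1)}$ points? Theorem~\ref{Regular} shows that for regular linear hypergraphs with degree linear in $n$, the exponent in such a bound would have to grow with $k$.
\end{itemize}

\end{document}
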